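# Random Field Ising Model in two dimensions: the exact critical line of Belief Propagation and the local minima of the Bethe and plaquette free energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the phase diagram of the Bethe approximation to the Random Field Ising Model on the square lattice in the thermodynamic limit. The results hold for every symmetric field distribution, including the bimodal and Gaussian ones. Belief Propagation has a magnetized fixed point if and only if the smallest field intensity lies below an explicit line $H_*(T)$. On and above this line the fixed point is unique. Below it, the Bethe free energy has exponentially many local minima, but its global minimum is never magnetized. For bimodal fields the line lies strictly above the average case prediction. We also prove that, at low temperature and moderate field, the plaquette-CVM free energy has exponentially many local minima as well.

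## I. Introduction

The Random Field Ising Model (RFIM) is the standard example of order destroyed by weak disorder. On the square lattice it has no ferromagnetic phase [2,3], and for Gaussian fields its correlations decay exponentially [4]. It is therefore a good test of approximate methods, since any order they predict is spurious.

Domínguez, Lage-Castellanos and Mulet [1] carried out this test for the Bethe approximation and for the plaquette level of the Cluster Variational Method (CVM) [6]. They ran Belief Propagation (BP) and its generalization (GBP) on finite samples and extrapolated in the size. Both methods gave a magnetized region at low temperature and field. They also reported many BP fixed points, at most three GBP fixed points, and a BP critical line below the average case one.

These observations raise several questions. Where is the line when the size tends to infinity? Is the solution of lowest free energy magnetized? How many solutions are there, and do plaquettes remove them?

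Multiple solutions have also been studied numerically for the naive mean field equations [7] and for BP on random graphs [8]. Rigorous work gives sufficient conditions for convergence of BP [9], finiteness of the set of fixed points [10], and bounds on the phase diagram of the bimodal model on a tree [11,12]. The sharp uniqueness condition for an antiferromagnet in a uniform field was found in [13,14]. To our knowledge, neither the exact line nor the growth of the number of solutions was known for the RFIM on a finite dimensional lattice.

In this work we answer these questions for the Bethe approximation, and the last one for the plaquette free energy at low temperature. Uniqueness above the line adapts the contraction method of [14]. The main new step is the converse: everywhere below the line, some finite pattern of fields is bistable regardless of its surroundings. As in the argument of Griffiths [15], rare copies of this pattern then decide the behavior of a large sample.

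Section II defines the model and Section III the approximations. Section IV contains the results for single instances, and Section V compares them with the average case. We conclude in Section VI. The bistable pattern is constructed in the Appendix.

## II. The Model

We consider $N=L^2$ spins $\sigma_i=\pm1$ on the $L\times L$ torus, at temperature $T=1/\beta\in(0,\infty)$, with Hamiltonian

$$\mathcal H(\sigma)=-\sum_{\langle ij\rangle}\sigma_i\sigma_j-\sum_i h_i\sigma_i .$$

The fields are independent, with a common symmetric law that is not concentrated at zero. Let $H$ be the distance from $0$ to the support of this law. For bimodal fields $\pm H$ it is the field intensity, and for Gaussian fields $H=0$.

We also fix a point $a>0$ of the support, so $a\ge H$. Any finite pattern made of the values $\pm H,\pm a$ occurs with positive probability, up to any prescribed tolerance.

*With high probability* means with probability at least $1-e^{-cN}$ for all large $L$, where $c>0$ does not depend on $L$. By the bounded differences inequality, the spatial average of a bounded function of finitely many fields is, with high probability, within any fixed $\varepsilon$ of its mean.

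## III. Free energies and message passing equations

Put $\theta=\tanh\beta$ and $g(x)=\operatorname{artanh}(\theta\tanh x)$. The BP messages $u_{i\to j}\in[-\beta,\beta]$ are updated in parallel by

$$u_{i\to j}\leftarrow g\Big(\beta h_i+\sum_{k\sim i,\,k\ne j}u_{k\to i}\Big). \tag{1}$$

They give the magnetizations $m_i=\tanh(\beta h_i+\sum_{k\sim i}u_{k\to i})$ and $M=N^{-1}\sum_i m_i$. The update preserves the order of messages. Hence BP started from $u\equiv\beta$ decreases to the largest fixed point, and BP started from $u\equiv-\beta$ increases to the smallest.

### The Bethe free energy

We eliminate the link beliefs, as in [16]. Let $s(m)$ be minus the entropy of a spin with mean $m$, so $s'(m)=\operatorname{artanh}m$. Define

$$\varphi(m,m')=\min_p\Big[-\beta\langle\sigma\sigma'\rangle_p+\sum p\ln p\Big]-s(m)-s(m'),$$

where $p$ runs over laws of two spins with means $m,m'$. The Bethe free energy, multiplied by $\beta$, is the continuous function

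$$F_h(m)=\sum_i\big[s(m_i)-\beta h_im_i\big]+\sum_{\langle ij\rangle}\varphi(m_i,m_j),\qquad m_i\in[-1,1]. \tag{2}$$

For a box $\Lambda\subset\mathbb Z^2$ with boundary values $\tau_j\in[-1,1]$, we write $F^\tau_\Lambda$ for the sum over the sites of $\Lambda$ and the links meeting $\Lambda$. We write $F^\pm_\Lambda$ when $\tau\equiv\pm1$. The word *minimizer* always means global minimizer.

For $|m|,|m'|<1$ the optimal $p$ is proportional to $e^{\beta\sigma\sigma'+x\sigma+x'\sigma'}$, for a unique pair $(x,x')$. Legendre duality gives

$$m=\tanh(x+g(x')),\qquad m'=\tanh(x'+g(x)),\qquad \partial_1\varphi=-g(x'). \tag{3}$$

The mixed derivative of $\varphi$ is the off-diagonal entry of the inverse covariance matrix of $p$. It is negative because the two spins are positively correlated. Also $\varphi(m,\pm1)=\mp\beta m$. So for $|m|<1$, the derivative $\partial_1\varphi(m,m')$ decreases strictly from $\beta$ to $-\beta$ as $m'$ goes from $-1$ to $1$. We draw three consequences.

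First,

$$\partial_iF_h(m)=\operatorname{artanh}m_i-\beta h_i+\sum_{j\sim i}\partial_1\varphi(m_i,m_j)$$

tends to $\pm\infty$ as $m_i\to\pm1$, so local minima are interior stationary points. By (3), stationary points correspond one to one to BP fixed points, through $u_{j\to i}=-\partial_1\varphi(m_i,m_j)$. Boundary values $\pm1$ act as incoming messages $\pm\beta$.

Second, $F$ is submodular, as observed in [17]. With $\wedge,\vee$ the sitewise minimum and maximum,

$$F_h(m\wedge m')+F_{h'}(m\vee m')\le F_h(m)+F_{h'}(m')\qquad\text{if }h\le h'. \tag{4}$$

The same holds in a box with boundary values $\tau\le\tau'$.

Third, we have the following rule.

**Contact rule.** If $m\le m'$, $m_i=m'_i\in(-1,1)$ and $h_i\le h_i'$, then $\partial_iF_h(m)\ge\partial_iF_{h'}(m')$. Equality forces $h_i=h_i'$ and $m_j=m'_j$ for all $j\sim i$.

**Lemma 1.** *(a) There is a largest and a smallest minimizer, and both are nondecreasing in $h$ and $\tau$.*

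*(b) On a torus, let $h\le h'$ and $h\ne h'$. Then every minimizer $m'$ for $h'$ exceeds every minimizer $m$ for $h$ at every site.*

*Proof.* By (4), if $m,m'$ are minimizers for ordered data, then so are $m\wedge m'$ and $m\vee m'$, respectively. With compactness, this gives (a). In (b), $m\le m\vee m'$ are both stationary. If they agreed at one site, the contact rule would spread the agreement to all sites and give $h=h'$. ∎

A *subsolution* is an array $Z$ with values in $[-1,1)$ such that $\partial_iF(Z)\le0$ wherever $Z_i>-1$. A *supersolution* is an array $Y$ with values in $(-1,1]$ such that $\partial_iF(Y)\ge0$ wherever $Y_i<1$. For example, a stationary point of $F^-_\Lambda$ extended by $-1$ is a subsolution, whatever the fields outside $\Lambda$.

**Lemma 2.** *Let $V$ be a torus or a box, and let $Z<Y$ be a subsolution and a supersolution. Assume that neither $\{Z>-1\}$ nor $\{Y<1\}$ contains all of $V$, and that both sets lie in $V$ together with their neighbors. Then every minimizer of $F$ over $\{Z\le m\le Y\}$ satisfies $Z<m<Y$ on $V$. In particular it is a local minimum of $F$.*

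*Proof.* The divergence of $\partial_iF$ excludes $m_i=\pm1$. Suppose $m_i=Z_i$, so that $Z_i>-1$. Since $m_i$ may be increased, $\partial_iF(m)\ge0\ge\partial_iF(Z)$. The contact rule then gives $m_j=Z_j$ for all $j\sim i$. Repeating the argument, $Z=m>-1$ on all of $V$, a contradiction. Contact with $Y$ is excluded in the same way. ∎

### The plaquette free energy

Here the variables are consistent beliefs $b_P,b_e,b_i$ on plaquettes, links and sites. With $S(\cdot)$ the entropy, the free energy is $F^{\rm pl}(b)=\beta E(b)-\mathcal S(b)$, where

$$E(b)=-\sum_{e=\langle ij\rangle}\langle\sigma_i\sigma_j\rangle_{b_e}-\sum_ih_i\langle\sigma_i\rangle_{b_i},\qquad \mathcal S(b)=\sum_PS(b_P)-\sum_eS(b_e)+\sum_iS(b_i).$$

## IV. Results for single instances

### Phase diagram

Let $T_B=2/\ln2$, the temperature at which $\theta=1/3$. Set $H_*(T)=0$ for $T\ge T_B$. For $T<T_B$, let $x_*>0$ solve $3g'(x_*)=1$ and set $\beta H_*=x_*+3g(x_*)$. Explicitly,

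$$H_*(T)=T\left[\operatorname{artanh}\sqrt{\frac{3\theta-1}{\theta(3-\theta)}}+3\operatorname{artanh}\sqrt{\frac{\theta(3\theta-1)}{3-\theta}}\,\right]. \tag{5}$$

This is the uniqueness threshold of the antiferromagnet in a uniform field on the tree of degree four. It joins $(T,H)=(T_B,0)$ to $(0,4)$.

**Theorem 1.** *(a) If $H\ge H_*(T)$, then for every sample BP has a unique fixed point and converges to it from every initial condition.*

*(b) If $H<H_*(T)$, there is $c>0$ such that, with high probability:*

1. *the Bethe free energy has at least $e^{cN}$ local minima;*
2. *BP started from $u\equiv\beta$ converges to a fixed point with $M\ge c$;*
3. *two runs started from independent random messages, drawn from a fixed law with support $[-\beta,\beta]$, satisfy $\sum_i|m_i-m_i'|\ge cN$ at all times.*

**Theorem 2.** *For every $T>0$ and $\varepsilon>0$, with high probability every minimizer of the Bethe free energy has $|M|\le\varepsilon$.*

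**Theorem 3.** *If $H<2$, there is $T_0>0$ such that for each $T<T_0$, with high probability, $F^{\rm pl}$ has at least $e^{cN}$ local minima for some $c>0$.*

In case (a) the unique fixed point is the minimizer, so $M\to0$ by Theorem 2. Thus a magnetized BP fixed point exists in the thermodynamic limit exactly when $H<H_*(T)$. For Gaussian fields this means $T<T_B$, however large the variance.

The count in Theorem 1 is sharp up to the constant. In the variables $e^{2u}$, the fixed points solve $4N$ polynomial equations of degree four. They are isolated complex solutions by Theorem A of [10], so Bézout's theorem bounds their number by $4^{4N}$.

### Uniqueness on and above the line

We use the metric of Li, Lu and Yin [14], with a sum of squares as in [18]. This metric is even in the message, so the signs of the fields do not matter. A direct computation gives

$$g'(x)=\frac{\sinh2\beta}{\cosh2\beta+\cosh2x}=w(g(x)),\qquad w(v)=\frac{\cosh2\beta-\cosh2v}{\sinh2\beta}.$$

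The functions $\ln g'$, $w$ and $\ln w$ are even and strictly concave. We claim that

$$9\,g'(\beta h+3v)\,w(v)\le1\qquad\text{for }|h|\ge H_*,\ |v|\le\beta, \tag{6}$$

with equality for at most one value of $v$.

For $T\ge T_B$ this holds because $g'\le\theta$ and $w\le\theta\le1/3$, with $w(v)=\theta$ only at $v=0$.

For $T<T_B$ we may take $h>0$ by symmetry. Put $u_*=g(x_*)$ and $\lambda=-(\ln g')'(x_*)>0$. Differentiating $\ln w(g(x))=\ln g'(x)$ at $x_*$ gives $(\ln w)'(-u_*)=3\lambda$. The tangent line bounds are

$$\ln[3g'(x)]\le-\lambda(x-x_*),\qquad \ln[3w(v)]\le3\lambda(v+u_*).$$

Adding them at $x=\beta h+3v$ bounds the left side of (6) by $e^{-\lambda\beta(h-H_*)}$. Equality in (6) requires $v=-u_*$. This proves the claim.

Now use the coordinate $\eta(u)=\int_0^u w(v)^{-1/2}dv$, which is finite on $[-\beta,\beta]$. Let $U=g(x)$ with $x=\beta h+u_1+u_2+u_3$, and let $\bar u$ be the mean of the $u_k$. Then $\partial\eta(U)/\partial\eta(u_k)=\sqrt{g'(x)w(u_k)}$. By concavity of $w$,

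$$\sum_{k=1}^3\Big(\frac{\partial\eta(U)}{\partial\eta(u_k)}\Big)^2\le3\,g'(\beta h+3\bar u)\,w(\bar u). \tag{7}$$

By (6) this is at most $1/3$, with equality for at most one triple. Integrating along a segment in the $\eta$ coordinates gives, for two distinct triples,

$$|\eta(U)-\eta(U')|^2<\tfrac13\sum_k|\eta(u_k)-\eta(u_k')|^2 .$$

Each message enters exactly three updates. So (1) strictly decreases the Euclidean distance, in the $\eta$ coordinates, between any two distinct message arrays. Such a map of a compact metric space has a unique fixed point, which attracts every orbit. This proves Theorem 1(a). ∎

### The solution of lowest free energy

The function (2) is a local energy for continuous variables $m_i$. For Gaussian fields, Theorem 2 is therefore a zero temperature instance of the rounding effect [3,5]. Fields with atoms need a further argument. The first step below follows Aizenman and Wehr [3], with a small change of measure in the spirit of [19]. The second step deals with the atoms.

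Let $B_R$ be the box of side $\ell=2R+1$ centered at $0$. Let $m^{+,R}$ be the largest minimizer of $F^+_{B_R}$ and $m^{-,R}$ the smallest minimizer of $F^-_{B_R}$. A minimizer restricted to a smaller box is a minimizer for its own boundary values. By Lemma 1(a), $m^{+,R}$ therefore decreases and $m^{-,R}$ increases with the box.

The limits $m^-\le m^+$ are translation covariant and nondecreasing in $h$. They are stationary points on $\mathbb Z^2$, because the bound $|\operatorname{artanh}m_i-\beta h_i|\le4\beta$ keeps them away from $\pm1$.

**Proposition 4.** *Almost surely, $m^+=m^-$.*

*Proof.* Write $h^{i,t}$ for $h$ with $h_i$ replaced by $t$, and define

$$D_i=\min\Big\{1,\int_{-|h_i|}^{|h_i|}(m_i^+-m_i^-)(h^{i,t})\,dt\Big\}.$$

*Step 1: $\mathbb ED_0=0$.* Put $\Gamma=\min F^-_{B_R}-\min F^+_{B_R}$. There are $4\ell$ boundary links, so $|\Gamma|\le8\beta\ell$. Each minimum is concave in $h_i$, and its derivative is $-\beta m_i$ wherever it exists. Hence, for $i\in B_R$,

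$$\Gamma(h^{i,|h_i|})-\Gamma(h^{i,-|h_i|})\ge\beta D_i .$$

Let $\mathbb P_p$ have density $\prod_{i\in B_R}(1+p\operatorname{sgn}h_i)$ with respect to the law of the fields. That law is symmetric, and $D_i$ does not depend on the sign of $h_i$. So

$$\frac d{dp}\mathbb E_p\Gamma\ge\frac\beta2\sum_{i\in B_R}\mathbb E_pD_i .$$

Fix $A>0$. For $0\le p\le A/\ell$, the density has second moment at most $e^{A^2}$. The $L^2$ ergodic theorem and the Cauchy–Schwarz inequality then give $\sum_i\mathbb E_pD_i=\ell^2(\mathbb ED_0+o(1))$ as $R\to\infty$, uniformly in these $p$. Integrating over $p$,

$$16\beta\ell\ge\tfrac12\beta A\ell\,(\mathbb ED_0+o(1)).$$

Thus $\mathbb ED_0\le32/A$ for every $A$.

*Step 2.* By Step 1, almost surely, for each $i$ with $h_i\ne0$ there is $t$ with $|t|<|h_i|$ and $m^+_i(h^{i,t})=m^-_i(h^{i,t})$. By the contact rule, $m^+(h^{i,t})=m^-(h^{i,t})$ at every site. Monotonicity in the field now gives

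$$m_0^+(h^{i,-|h_i|})\le m_0^-(h^{i,|h_i|}). \tag{8}$$

For rational $q$, let $A_q=\{m_0^-<q<m_0^+\}$, and let $\rho_i$ reverse the sign of $h_i$. By (8), up to a null set, $h$ and $\rho_ih$ cannot both lie in $A_q$ when $h_i\neq0$. Therefore

$$\mathbb P(A_q\cap\{h_i\ne0\})\le\mathbb P(A_q\,\triangle\,\rho_iA_q).$$

Approximate $A_q$ by events that depend on finitely many fields, and let $i\to\infty$. The right side tends to $0$ and the left side tends to $\mathbb P(A_q)\,\mathbb P(h_0\ne0)$. So $\mathbb P(A_q)=0$ for all rational $q$. ∎

*Proof of Theorem 2.* By symmetry $\mathbb Em_0^{+,R}=-\mathbb Em_0^{-,R}$, and both tend to zero by Proposition 4. Choose $R$ with $\mathbb Em_0^{+,R}<\varepsilon/2$. By Lemma 1(a), any minimizer on a large torus lies, at each site, between the translates of $m_0^{-,R}$ and $m_0^{+,R}$. These are bounded functions of finitely many fields, so their spatial averages concentrate. ∎

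### Multiple solutions of the Bethe approximation

The following statement is proved in the Appendix.

**Proposition 5.** *Let $H<H_*(T)$. There are a box $Q$, a site $o\in Q$, numbers $y<z$, and an event $G$ of positive probability with the following properties. The event depends only on the fields in $Q$, and these are bounded on it. On $G$, the function $F_Q^-$ has a stationary point $Z$ with $Z_o\ge z$, and $F_Q^+$ has a stationary point $Y$ with $Y_o\le y$.*

Thus the box can stay high in the most negative surroundings, and low in the most positive ones.

*Proof of Theorem 1(b).* Place a number of order $N$ of disjoint, non-adjacent copies of $Q$ in the torus. With high probability, $G$ occurs in at least $cN$ of them.

*Item 1.* Assign a sign to each of these copies. Take as lower obstacle $Z$ on the plus copies and $-1$ elsewhere. Take as upper obstacle $Y$ on the minus copies and $1$ elsewhere. Lemma 2 gives a local minimum between them. It has $m_o\ge z$ in the plus copies and $m_o\le y$ in the minus copies, so different assignments give different minima.

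*Item 3.* Let $u^Z$ consist of the messages of $Z$ on the links inside $Q$, and of $-\beta$ on all other links. An update cannot decrease $u^Z$, whatever the fields outside $Q$. So a run that starts above $u^Z$ stays above it, and has $m_o\ge z$ forever. Symmetrically, a run that starts below the corresponding array $u^Y$ has $m_o\le y$ forever.

Since the fields are bounded on $G$, the messages of $Z$ and $Y$ inside $Q$ are bounded away from $\pm\beta$. Hence each copy has a fixed positive probability that $G$ occurs, the first run starts above $u^Z$, and the second starts below $u^Y$. These events are independent for different copies, which proves item 3.

*Item 2.* Take $o=0$ and $B_R\supset Q$. Let $\xi$ be the magnetization at $0$ of the largest BP fixed point in $B_R$ with minus boundary. Let $\zeta$ be that of the smallest fixed point with plus boundary.

Always $\xi\ge m_0^{-,R}$ and $\zeta\le m_0^{+,R}$. On $G$, the trapping argument of item 3 gives $\xi\ge z$ and $\zeta\le y$. By symmetry,

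$$2\,\mathbb E\xi=\mathbb E(\xi-\zeta)\ge(z-y)\,\mathbb P(G)-\mathbb E\big(m_0^{+,R}-m_0^{-,R}\big).$$

By Proposition 4 this is positive for large $R$. The largest fixed point on the torus dominates the translate of $\xi$ at every site, and the spatial average of these translates concentrates. ∎

### Multiple solutions of the plaquette approximation

The plaquette entropy of an equal mixture of two configurations is $\ln2$ times the Euler characteristic of the cluster where they differ. For a cluster with two holes it is negative, which creates a barrier. We build such a cluster and prove Theorem 3.

*The pattern.* Choose an even $k>4/a$ and put $n=k+1$. Let $C$ be the set of sites on the boundaries of the squares $[-n,0]\times[0,n]$ and $[0,n]\times[0,n]$. It consists of three paths, of odd lengths $n,3n,3n$, joining $\alpha=(0,0)$ to $\alpha'=(0,n)$. Let $K=[-n-k,n+k]\times[-k,n+k]$.

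The lines $x\in\{-n,0,n\}$ and $y\in\{0,n\}$ cut $K$ into twelve $k\times k$ blocks, which we color $\pm1$ like a chessboard. Outside $C$, these lines leave ten segments of $k$ sites. We merge each segment with an adjacent block:

- horizontal segments with the corner blocks;
- vertical segments on $x=\pm n$ with the non-corner blocks;
- the segment below $\alpha$ with a plus block, and the one above $\alpha'$ with a minus block.

Now $K\setminus C$ consists of twelve colored rectangles with sides at least $k$. For a site of $C$, the colors of its neighbors outside $C$ sum to $1$ at $\alpha$, to $-1$ at $\alpha'$, and to $0$ elsewhere. On each rectangle put the field $a$ times its color. On $C$ put $H$ at the sites with the parity of $\alpha$, and $-H$ at the others.

*Energy.* Given $\sigma$, let $\sigma^\pm$ be obtained by setting each rectangle to its color and all of $C$ to $\pm1$. Let $n_1$ count the spins of $\sigma$ in $K\setminus C$ that differ from their color, and $n_2$ the links of $C$ whose spins disagree. We claim that, for some $\gamma\in(0,2]$ depending only on $a,k,H$,

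$$\mathcal H(\sigma)-\mathcal H(\sigma^\pm)\ge\gamma\,(n_1+n_2). \tag{9}$$

First reset the rectangles one at a time, assigning half of the field energy to rows and half to columns. A row with $j$ wrong spins gains $aj$ from the field. A maximal run of wrong spins gains $2$ at each end inside the rectangle, and loses at most $2$ at each end on its boundary. The horizontal links therefore cause a loss only when the whole row is wrong, and that loss is at most $4\le4j/k$. The row gains at least $(a-4/k)j$. The same holds for columns.

Once the rectangles are set, the effective fields on $C$ are $H+1$ at $\alpha$, $-(H+1)$ at $\alpha'$, and $\pm H$ elsewhere. Along each path, give the links alternately the weights $t_e=(H+1)/3$ and $(2H-1)/3$, beginning and ending with the first. Up to a constant, the energy on $C$ is

$$\sum_{e\subset C}\big[-\sigma\sigma'-t_e(\sigma-\sigma')\big],$$

where $\sigma$ is the spin at the end of $e$ with the parity of $\alpha$. Each term equals $-1$ if $\sigma=\sigma'$, and is at least $1-2|t_e|$ otherwise. Since $H<2$, we have $|t_e|<1$, and (9) follows.

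Next we pass to beliefs. Given consistent beliefs $b$, let $b^\pm$ be obtained by the same resetting of the spins in $K$. These beliefs are again consistent. Define

$$\epsilon(b)=\sum_{i\in K\setminus C}b_i(\sigma_i\ne\text{color})+\sum_{e\subset C}b_e(\sigma\ne\sigma').$$

Let $m_i$ be the mean of $b_i$, and set $\sigma_i=\operatorname{sgn}(m_i-U)$ with a single $U$ uniform on $(-1,1)$. These spins have means $m_i$. They disagree on $e=\langle ij\rangle$ with probability $|m_i-m_j|/2$, the least possible. Let $d_e\ge0$ be the excess disagreement probability under $b_e$. Averaging over $U$,

$$E(b)-E(b^\pm)=\big\langle\mathcal H(\sigma)-\mathcal H(\sigma^\pm)\big\rangle+2\sum_{e\cap K\ne\emptyset}d_e\ge\gamma\,\epsilon(b). \tag{10}$$

*Entropy.* The difference $\mathcal S(b)-\mathcal S(b^\pm)$ is a continuous function of the beliefs on the regions meeting $K$. Suppose $\epsilon(b)=0$ and $m_\alpha=0$. Each region that meets $C$ lies in $K$ and meets $C$ in a path, so it has entropy $\ln2$ under $b$ and $0$ under $b^\pm$. All other regions have the same beliefs under both.

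If $C$ has $\nu$ sites, it has $\nu+1$ links. It is met by $4\nu-(\nu+1)$ links and by $4\nu-2(\nu+1)$ plaquettes. Therefore

$$\mathcal S(b)-\mathcal S(b^\pm)=\big[(2\nu-2)-(3\nu-1)+\nu\big]\ln2=-\ln2 .$$

By compactness, there is $\epsilon_0>0$ such that the difference is at most $-1/2$ whenever $m_\alpha=0$ and $\epsilon(b)\le\epsilon_0$. If $\epsilon(b)>\epsilon_0$, the energy gain $\beta\gamma\epsilon_0$ from (10) dominates the bounded entropy difference for large $\beta$. So for $T<T_0$,

$$m_\alpha=0\quad\Longrightarrow\quad F^{\rm pl}(b)\ge F^{\rm pl}(b^\pm)+\tfrac12 .$$

*Counting.* The inequality $F^{\rm pl}(b)>F^{\rm pl}(b^\pm)$ survives if each field in $K$ is changed by less than $1/(4\beta|K|)$. With high probability the torus contains $cN$ disjoint copies of the pattern within this tolerance.

Choose a sign for each copy, and minimize $F^{\rm pl}$ over the compact set where each $m_\alpha$ is zero or has the chosen sign. No $m_\alpha$ can vanish at the minimum, since resetting that copy would lower $F^{\rm pl}$ and respect all constraints. The minimum is therefore a local minimum of $F^{\rm pl}$. Different choices of signs give different minima. ∎

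## V. Average case predictions

The replica symmetric calculation replaces the sample by a law for the messages. Population dynamics maps this law to that of $g(\beta h+u_1+u_2+u_3)$, with all four variables independent. Averaged contraction estimates for this recursion appear in [12]. Combining that idea with (7) separates the two critical lines.

**Proposition 6.** *For bimodal fields and each $T<T_B$, there is $\varepsilon>0$ such that, for $H>H_*(T)-\varepsilon$, population dynamics converges from every initial law to a unique fixed point. This fixed point has zero magnetization.*

*Proof.* Let

$$\kappa(H)=\max_{|v|\le\beta}\ \tfrac92\big[g'(\beta H+3v)+g'(-\beta H+3v)\big]\,w(v).$$

For $H\ge H_*$, equality in (6) requires $v=-u_*$ for the positive field and $v=u_*$ for the negative one. Since $u_*>0$, we get $\kappa(H)<1$. By continuity this persists for $H>H_*-\varepsilon$.

Couple two copies of the recursion using the same field. Apply the Cauchy–Schwarz inequality along the segment joining the two input triples in the $\eta$ coordinates. This segment does not depend on $h$, so we may average (7) over $h=\pm H$. The result is

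$$\mathbb E|\eta(U)-\eta(U')|^2\le\kappa\,\mathbb E|\eta(u)-\eta(u')|^2 .$$

The recursion is thus a contraction in the quadratic Wasserstein distance. It commutes with $u\mapsto-u$, so its unique fixed point is symmetric. ∎

At every $T<T_B$ there is therefore an interval of fields in which the average case is paramagnetic while large samples have magnetized fixed points. This is the opposite of the ordering measured at small sizes in [1].

## VI. Conclusions

The Bethe approximation to the two dimensional RFIM has two different phase diagrams. If one selects the solution of lowest free energy, there is no ordered phase, as in the true model. If one asks whether any fixed point is magnetized, or whether independent runs of BP can disagree, the boundary is exactly the line (5). The spurious order predicted by BP is thus metastable. For $H<2$, passing to plaquettes does not remove the exponential number of local minima at low temperature.

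Our lower bounds come from rare patterns, and we have not estimated the constants. They need not be visible at the sizes simulated in [1], and they do not contradict those data. They do show that extrapolation from those sizes does not locate the limiting line in either of the two senses above.

Several questions remain open. For the plaquette approximation we have not found the exact line, nor proved an analogue of Theorem 2 for bimodal fields. Theorem 3 concerns the free energy and makes no claim about the convergence of GBP. For BP, we have not determined the magnetization reached from unbiased random messages.

## VII. Appendix: construction of the bistable pattern

We prove Proposition 5. Throughout, $H<H_*(T)$.

**Step 1: two phases in a checkerboard field.** Let $h^0$ equal $H$ on even sites and $-H$ on odd sites. On a torus of even side, $F_{h^0}$ is the sum over links of

$$f(m,m')=\varphi(m,m')+\tfrac14\big[s(m)+s(m')-\beta H(m-m')\big],$$

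where $m$ is the value at the even end. The minimizers of $f$ are interior. In the coordinates (3),

$$4\,\partial_1f=x-3g(x')-\beta H,\qquad 4\,\partial_2f=x'-3g(x)+\beta H .$$

One stationary point is $(x,x')=(x_0,-x_0)$, where $x_0+3g(x_0)=\beta H$. Write its magnetizations as $(\mu,-\mu)$. Since $0\le x_0<x_*$, we have $3g'(x_0)>1$.

Along $(x_0+t,-x_0+t)$ both magnetizations increase, and both derivatives of $f$ equal $\frac14(1-3g'(x_0))t+O(t^2)$. So this stationary point is not a minimizer.

At stationary points, $x'$ is a strictly increasing function of $x$. Every minimizer therefore lies strictly above $(\mu,-\mu)$ in both coordinates, or strictly below it in both. The symmetry $f(m,m')=f(-m',-m)$ exchanges the two kinds. Choose one of each, and call the corresponding periodic configurations $m^\uparrow$ and $m^\downarrow$. Both minimize $F_{h^0}$, since they minimize every link term.

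Call an even site *high* if $m_i>\mu$ and *low* if $m_i<\mu$. Use $-\mu$ in place of $\mu$ for odd sites. Call a link *bad* unless its ends are both high or both low. By compactness there is $\delta>0$ such that $f\ge\min f+\delta$ on bad links.

**Step 2: a metastable state.** On the torus of even side $r$, let $h^1$ be $h^0$ with the field at one odd site $d$ raised to $a$. Then $F_{h^1}=F_{h^0}-\Delta m_d$, with $\Delta=\beta(a+H)>0$. Consider

$$\Sigma=\{m:\ F_{h^0}(m)\le\min F_{h^0}+3\Delta\}.$$

A configuration in $\Sigma$ has at most $3\Delta/\delta$ bad links. Fix an even $r>\max(2,6\Delta/\delta)$. Then more than half of the rows, and more than half of the columns, contain no bad link. These lines intersect, so their sites are all high or all low.

Thus every $m\in\Sigma$ has a strict majority of high sites or of low sites. These two conditions are open and mutually exclusive. Hence the part $\Sigma_{\rm low}$ with a low majority is compact and relatively open in $\Sigma$.

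Let $X$ minimize $F_{h^1}$ over $\Sigma_{\rm low}$. Any $m$ with $F_{h^1}(m)\le F_{h^1}(m^\downarrow)$ satisfies

$$F_{h^0}(m)\le\min F_{h^0}+2\Delta. \tag{11}$$

By (4), $F_{h^1}(X\vee m^\downarrow)\le F_{h^1}(X)\le F_{h^1}(m^\downarrow)$, and $X\vee m^\downarrow$ has the same low sites as $X$. So we may assume $X\ge m^\downarrow$. By (11), the constraint defining $\Sigma$ is not active at $X$. Hence $X$ is a local minimum of $F_{h^1}$, and in particular it is stationary.

Lemma 1(b) now gives two facts on this torus.

- **(A)** No minimizer for $h^1$ is $\le X$. Indeed, each one exceeds $m^\uparrow$ and is high everywhere.
- **(B)** No minimizer for the uniform field $-a$ is $\ge y_0:=\min_iX_i$. Indeed, the largest one is constant by translation invariance, and it is strictly below $m^\downarrow\le X$.

Extend $h^1$ and $X$ periodically to $\mathbb Z^2$.

**Step 3: droplets.** On the torus of side $r$, let $\Phi$ be the minimum of $F_{h^1}$, and $\Phi'$ its minimum over $\{m\le X\}$. By (A), $\Phi<\Phi'$.

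On the torus of side $nr$, the unconstrained minimum is at most $n^2\Phi$. By (4), the minimizers over $\{m\le X\}$ have a largest element. That element is $r$-periodic, so the constrained minimum equals $n^2\Phi'$.

Replacing periodic by minus boundary conditions changes $F$ by $O(n)$, uniformly in $m$. So for a large box $\Lambda$, a minimizer $Z^0$ of $F^-_\Lambda$ with field $h^1$ satisfies $Z^0_o>X_o$ at some site $o\in\Lambda$. Extended by $-1$, it is a subsolution.

Apply the same argument to (B), with all signs reversed. It gives a box in which a minimizer with field $-a$ and plus boundary takes a value below $y_0$. By translation we obtain, for each site $j$, a box $\Lambda_j\ni j$ of fixed size and an array $W^j$ such that:

- $W^j=1$ outside $\Lambda_j$ and $W^j_j<y_0$;
- $W^j$ is a supersolution whenever the field equals $-a$ on $\Lambda_j$.

**Step 4: shielding the metastable state.** Define the pattern $h^*$ to be $h^1$ on $\Lambda$ and $-a$ elsewhere. Since $h^*\le h^1$, the array $X$ is a supersolution for $h^*$.

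Choose a box $\Lambda'\supset\Lambda$ so large that $\Lambda_j\cap\Lambda=\emptyset$ for every $j$ in its outer boundary $\partial\Lambda'$. Let $X'$ equal $X$ on $\Lambda'$ and $1$ elsewhere, and put

$$Y^0=X'\wedge\min_{j\in\partial\Lambda'}W^j .$$

Then $Y^0\le X$ on $\Lambda'\cup\partial\Lambda'$, because $W^j_j<y_0$.

At a site $i$ with $Y^0_i<1$, either $i\in\Lambda'$ and $Y_i^0=X_i$, or $Y_i^0=W_i^j$ for some $j$. In both cases $Y^0$ lies below the same supersolution at the neighbors of $i$. The contact rule gives $\partial_iF_{h^*}(Y^0)\ge0$.

So $Y^0$ is a supersolution, equal to $1$ outside a finite set, and

$$y:=Y^0_o\le X_o<Z^0_o=:z .$$

**Step 5: stability.** Take a box $Q$ containing $\{Z^0>-1\}$, $\{Y^0<1\}$ and their neighbors. Apply Lemma 2 with field $h^*$, first to the pair $(Z^0,1)$ and then to the pair $(-1,Y^0)$. All minimizers of $F_Q^-$ over $\{m\ge Z^0\}$, and all minimizers of $F_Q^+$ over $\{m\le Y^0\}$, lie strictly inside these sets.

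By compactness and continuity, this remains true when the fields in $Q$ are close enough to $h^*$. These minimizers are then stationary points $Z$ and $Y$ with $Z_o\ge z$ and $Y_o\le y$. All values of $h^*$ lie in the support of the field distribution, so this closeness is an event $G$ of positive probability. ∎
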